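\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\mS{\mathbb{S}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\t{\otimes}
\def\ra{\rightarrow}
\def\L{\Lambda}
\def\om{\omega}
\def\ve{\varepsilon}
\def\CC{{\cal C}}
\def\CE{{\cal E}}
\def\CN{{\cal N}}
\def\gb{\mathfrak{b}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\lgldim{{\rm l.gldim}}
\def\wdim{{\rm wdim}}
\def\pd{{\rm pd}}
\def\cd{{\rm cd}}
\def\hd{{\rm hd}}
\def\rk{{\rm rk}}
\def\hht{{\rm ht}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}

\begin{document}

\title{The algebra of one-sided inverses of a monoid algebra:\\ global dimension, ideals and projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
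\maketitle

\begin{abstract}
Let $M$ be an Ore monoid with group of fractions $G$, and let $\mS(M)$ be the algebra generated by $K[M]$ and the canonical left inverses of the elements of $M$. For $M=\N^n$ this is Bavula's algebra $\mS_n$, which has global dimension $n$. We prove that $\mS(M)$ and $K[G]$ have the same global dimension for {\em every} commutative cancellative monoid, for all Garside monoids, and whenever $G$ is finitely generated and virtually nilpotent. For general Ore monoids the equality fails. If $M$ is any submonoid generating $\Z^n$, then the Syzygy Theorem holds over an arbitrary ring of coefficients. If, in addition, $M$ is finitely generated, then we find all the ideals of $\mS(M)$ and prove an analogue of the Quillen--Suslin Theorem: every projective module is a direct sum of cyclic modules attached to the faces of $M$. In particular, all the projective $\mS_n$-modules are classified.

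$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item The ring $\mS(M,A)$ is a corner of a skew group ring.
\item The homological dimensions of the ring $\mS(M,A)$.
\item The ideals and the prime spectrum of $\mS(M)$ for an affine monoid $M$.
\item Classification of projective $\mS(M)$-modules for an affine monoid $M$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The following conventions are used in the whole paper. Modules are left modules; $K$ is a field and $A$ is a nonzero associative ring with $1$; $\N=\{0,1,\ldots\}$ and $\t=\t_\Z$; $\lgldim$ and $\wdim$ are the left global dimension and the weak dimension. The letter $M$ denotes an {\em Ore monoid}, that is, a submonoid of a group $G$ such that $G=MM^{-1}=M^{-1}M$. Commutative cancellative monoids and submonoids of virtually nilpotent groups are Ore. Monoids are written multiplicatively.

\medskip

{\it Definition}. For $m\in M$, define $A$-linear operators $x_m$ and $y_m$ on $A[M]$ by their values at $v\in M$:
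$$x_m(v)=mv,\qquad y_m(v)=\begin{cases}m^{-1}v&\text{if }v\in mM,\\ 0&\text{otherwise.}\end{cases}$$
Thus $y_mx_m=1$. The {\em ring $\mS(M,A)$ of one-sided inverses of $A[M]$} is the subring of $\End_\Z(A[M])$ generated by $A$ and all these operators. We put $\mS(M):=\mS(M,K)$.

\medskip

By \cite[Corollary 2.2]{Bav}, $\mS(\N^n)$ is the algebra $\mS_n=K\langle x,y\,|\,yx=1\rangle^{\t_K n}$. Bavula proved in \cite{Bav} that its weak and global dimensions are $n$, that its ideals commute and satisfy the a.c.c., and that it is catenary of classical Krull dimension $2n$. In \cite{Bav-Syz} he obtained the formula $\lgldim\,\mS(\N^n,A)=\lgldim\,A+n$ for all rings $A$. These results concern tensor powers of a single algebra. A general monoid offers no such decomposition, and $K[M]$ itself may have infinite global dimension, as it does for every singular affine toric variety.

The algebra $\mS(M)$ is also the algebra of a partial action of $G$ on a totally disconnected space. For semi-saturated partial actions of free groups on second countable compact spaces of this kind, Steinberg \cite{St} bounded the global dimension by $2$, using a spectral sequence. An argument of the same type gives $\lgldim\,\mS(M)\leq\lgldim\,K[G]+1$ for countable $M$. The difficulty is to remove the extra $1$. Our results on dimension are as follows.

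\begin{itemize}
\item (Theorem \ref{syz}) {\em Let $G=\Z^n$ or, more generally, let $G$ be a finitely generated torsion-free nilpotent group of Hirsch length $n$. For every submonoid $M$ that generates $G$, finitely generated or not, and for every ring $A$,}
$$\lgldim\,\mS(M,A)=\lgldim\,A+n,\qquad \wdim\,\mS(M,A)=\wdim\,A+n.$$
\item (Theorem \ref{field}) {\em $\lgldim\,\mS(M)=\lgldim\,K[G]$ for every commutative cancellative monoid $M$, with no restriction on torsion, rank or cardinality. The same holds if $G$ is finitely generated and virtually nilpotent, or if $M$ is a Garside monoid.}
\item (Proposition \ref{counter}) {\em There is an Ore monoid with $\lgldim\,\mS(M)=2$ and $\lgldim\,K[G]=1$.}
\end{itemize}

The monoid $M$ is {\em affine of rank $n$} if it is finitely generated and $G\simeq\Z^n$; normality is not assumed. For these monoids we prove more.

\begin{itemize}
\item (Theorem \ref{ideals}, Corollary \ref{spec}) {\em All the ideals of $\mS(M)$ are found. They commute and satisfy the a.c.c. The algebra $\mS(M)$ is catenary of classical Krull dimension $2n-\rk(M^*)$, where $M^*$ is the group of units of $M$.}
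\item (Theorem \ref{proj}) {\em Every projective $\mS(M)$-module is a direct sum of modules $\mS(M)e_F$, where $F$ is a face of $M$ and $e_F$ is the projection onto $K[F]$.}
\item (Theorem \ref{scissors}) {\em Two finite sums of this kind are isomorphic iff the two collections of faces are equidecomposable by translations.}
\item (Corollary \ref{Sn}) {\em Every projective $\mS_n$-module has a unique normal form. The finitely generated ones correspond to the antichains of subsets of $\{1,\ldots,n\}$ with members labelled by positive integers.}
\end{itemize}

We do not decide whether $\lgldim\,\mS(M,A)=\lgldim\,A[G]$ for an arbitrary ring $A$ when the abelian group $G$ is not finitely generated.

Several of the tools come from operator algebras. The corner description in Section 2 and the filtration by faces in Section 5 are algebraic versions of known constructions for Wiener--Hopf and semigroup $C^*$-algebras \cite{MR,Li,Al}. Cuntz \cite{Cu} used the projections $e_F$ to compute the $K$-theory of these $C^*$-algebras in rank $2$, and Sheu \cite{Sh} studied projections over the completion of $\mS_n$ and related $C^*$-algebras. The method of Section 4, describing ideals through isotropy groups, is that of Dokuchaev and Exel \cite{DE} and of Rigby and van den Hove \cite{RH}. That the ideals commute is a special case of a result in \cite{RH}; what Section 4 adds is the explicit answer in terms of faces. For $\mS_1$, which is a Leavitt path algebra, the finitely generated projective modules are known from \cite{AMP}.

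\section{The ring $\mS(M,A)$ is a corner of a skew group ring}

In this section, $\mS(M,A)$-modules are identified with certain modules over a skew group ring (Lemma \ref{corner}), and order units are constructed (Lemma \ref{unit}).

A subset of $G$ is {\em constructible} if it is obtained from the sets $gM$, $g\in G$, by finitely many unions, intersections and differences. Let $e_Y:G\ra\Z$ be the characteristic function of a set $Y$, and let $D$ be the $\Z$-span of the functions $e_Y$ with $Y$ constructible. So $D$ is the ring, possibly without $1$, generated by the $e_{gM}$. The ring $D^+:=D+\Z e_G$ is a directed union of rings $\Z^l$, each consisting of the functions constant on the blocks of a finite partition of $G$. Hence $B:=A\t D^+$ is a ring of $A$-valued functions on $G$ and a directed union of rings $A^l$. The group $G$ acts on $B$ by left translations. Put
$$R:=B\rtimes G=\bigoplus_{g\in G}Bg,\qquad ge_Y=e_{gY}g,\qquad e:=e_M.$$
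Let $\CC$ be the category of $R$-modules $U$ with $DU=U$. Equivalently, each element of $U$ is fixed by $e_Y$ for some constructible set $Y$.

Since $G=MM^{-1}$, a finite intersection of sets $gM$ contains a set of the same form. So each $f\in D^+$ is constant on some $gM$, and the constant $\ve(f)$ does not depend on the choice. The map $\ve:D^+\ra\Z$ is a $G$-invariant ring homomorphism with $\ve(e_{gM})=1$. It extends to a surjective homomorphism $\ve:R\ra A[G]$.

\begin{lemma}\label{corner}
\begin{enumerate}
\item $eRe\simeq\mS(M,A)$, where $me\mapsto x_m$ and $em^{-1}\mapsto y_m$.
\item The functor $U\mapsto eU$ is an equivalence from $\CC$ to the category of $\mS(M,A)$-modules. The projective and flat dimensions of $eU$ are equal to those of $U$ over $R$.
\item $\lgldim\,A[G]\leq\lgldim\,\mS(M,A)$ and $\wdim\,A[G]\leq\wdim\,\mS(M,A)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The ring $R$ acts on $A[G]$, with $B$ acting diagonally and $G$ by left multiplication. The action is faithful, as the coefficient of $gh$ in $(\sum b_gg)\cdot h$ is $b_g(gh)$. So $eRe$ acts faithfully on $eA[G]=A[M]$, and its elements $me$ and $em^{-1}$ act as $x_m$ and $y_m$. Together with $Ae$ they generate $eRe$, because for $g=m^{-1}m'$ and $b\in B$,
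$$ege=(em^{-1})(m'e),\qquad ee_{gM}=(ege)(eg^{-1}e),\qquad e(bg)e=(eb)(ege).$$

2. The category $\CC$ is closed under submodules, factor modules and direct sums. It contains $Re$, and $U=ReU$ for $U\in\CC$ since $D\subseteq ReR$. So $Re$ is a finitely generated projective generator of $\CC$, which gives the equivalence. Resolving $U$ by direct sums of copies of $Re$, we see that the projective dimensions agree and that $\Tor_*^R(V,U)\simeq\Tor_*^{eRe}(Ve,eU)$ for right $R$-modules $V$. Every right $eRe$-module has the form $Ve$, so the flat dimensions agree.

3. The kernel of $\ve:R\ra A[G]$ is the directed union of the direct summands $(1-e_{gM})R$. Hence $A[G]$ is a flat right $R$-module. An $A[G]$-module $U$ belongs to $\CC$, and $A[G]\t_R-$ carries a projective (flat) resolution of $U$ over $R$ to one over $A[G]$. Now apply statement 2. $\Box$

\medskip

{\it Definition}. An element $z\in M$ is an {\em order unit} if, for each $g\in G$, both $gz^i$ and $z^ig$ belong to $M$ for all large $i$. Positive powers of an order unit are order units.

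\begin{lemma}\label{unit}
The monoid $M$ has an order unit in each of the following cases:
\begin{enumerate}
\item $G$ is abelian of finite torsion-free rank;
\item $G$ is finitely generated and virtually nilpotent.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Choose $m_1,\ldots,m_n\in M$ generating a subgroup $H$ such that $G/H$ is torsion, and put $z=m_1\cdots m_n$. If $m\in M$ then $m^l\in H$ for some $l\geq1$, and so $m^{-1}z^i=m^{l-1}(m^{-l}z^i)\in M$ for large $i$. This suffices since $G=MM^{-1}$.

2. Let $N$ be a normal nilpotent subgroup of finite index, with a central series $1=N_0\subseteq\cdots\subseteq N_c=N$. Each $N_j$ is generated as a monoid by a finite set $\Sigma_j$. Choose $z\in M$ with $\Sigma_jz\subseteq M$ for all $j$. Passing to a power, we may assume that $z\in N$.

We check the condition for $g\in N_j$ by induction on $j$, the case $j=0$ being trivial. Write $g=s_1\cdots s_l$ with factors in $\Sigma_j$. The element $m=(s_1z)\cdots(s_lz)$ of $M$ is congruent to $gz^l$ and to $z^lg$ modulo $N_{j-1}$. So $gz^l=mh$ and $z^lg=h'm$ with $h,h'\in N_{j-1}$, and the inductive hypothesis applies to $h$ and $h'$. Finally, the image of $M$ in the finite group $G/N$ is a generating submonoid, hence the whole group. So $G=MN=NM$, and the condition holds for all $g\in G$. $\Box$

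\section{The homological dimensions of the ring $\mS(M,A)$}

In this section, we prove general bounds (Theorem \ref{bounds}), deduce exact formulae from them (Theorems \ref{syz} and \ref{field}), and show that a hypothesis on $M$ is needed (Proposition \ref{counter}).

Let $A$ be an algebra over a commutative ring $k$; for example, $k=\Z$ or $k=A=K$. We write $\cd_kG$ and $\hd_kG$ for the cohomological and homological dimensions of $G$ over $k$, and refer to \cite{Br} for group cohomology. Recall that $\lgldim\,K[G]=\cd_KG$ and $\wdim\,K[G]=\hd_KG$. As for any skew group ring, there are spectral sequences
\begin{equation}\label{ss}
H^p(G,\Ext^q_B(U,V))\Rightarrow\Ext_R^{p+q}(U,V),\qquad H_p(G,\Tor_q^B(V',U))\Rightarrow\Tor^R_{p+q}(V',U).
\end{equation}
The second statement of the next lemma is the key to all our results on global dimension.

\begin{lemma}\label{key}
Let $G$ be countable and $d:=\lgldim\,A<\infty$. Let $U\in\CC$, and let $V$ be an $R$-module.
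\begin{enumerate}
\item $\pd_B(U)\leq d+1$.
\item If $z$ is an order unit then $z-1$ acts surjectively on $\Ext_B^{d+1}(U,V)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Make $D\t U$ an $R$-module by letting $D^+$ act on the first factor, $A$ on the second, and $G$ diagonally. There is an exact sequence of $R$-modules
\begin{equation}\label{W}
0\ra W\ra D\t U\stackrel{\mu}{\ra}U\ra0,\qquad\mu(f\t u)=fu.
\end{equation}
For constructible sets $Y$ and $Z$, call the map $r_{Y,Z}:f\t u\mapsto e_Yf\t e_Zu$ a {\em rectangle}. Rectangles are commuting $B$-linear idempotents. The image of $r_{Y,Z}$ is a direct summand of $D^+\t e_ZU\simeq B\t_Ae_ZU$. Since $B$ is flat over $A$, this image has projective dimension at most $d$ over $B$.

The module $D\t U$ is the sum of the images of all the rectangles, and $W$ is the sum of the images of those with $Y\cap Z=\emptyset$. Indeed, the latter images lie in $W$. Conversely, write $w\in W$ as $\sum e_{Y_j}\t u_j$ with disjoint sets $Y_j$. Then $e_{Y_j}u_j=e_{Y_j}\mu(w)=0$, so $u_j=e_{Z\setminus Y_j}u_j$ for a sufficiently large constructible set $Z$.

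Both families of rectangles are countable. Enumerate either of them as $r_1,r_2,\ldots$, and pass to the orthogonal idempotents $r_j\prod_{l<j}(1-r_l)$. Each of these is a finite orthogonal sum of rectangles, by the identity
$$r_{Y,Z}(1-r_{Y',Z'})=r_{Y\setminus Y',Z}+r_{Y\cap Y',Z\setminus Z'}.$$
So $D\t U$ and $W$ are {\em direct} sums of images of rectangles. Both have projective dimension at most $d$ over $B$, and statement 1 follows.

2. By the above, (\ref{W}) gives an epimorphism of $G$-modules $\Ext^d_B(W,V)\ra\Ext_B^{d+1}(U,V)$. It is therefore enough to show that $z-1$ is surjective on $\Ext_B^d(W,V)$.

For $i\in\Z$, put $e_i:=e_{z^iM}$ and $p_i:=r_{z^iM,z^iM}$. Then $p_iW\subseteq W$, $p_ip_{i+1}=p_{i+1}$ and $zp_i=p_{i+1}z$. As $z$ is an order unit, for each $g\in G$ we have
$$z^iM\subseteq gM\subseteq z^{-i}M\qquad(i\gg0).$$
Let $w\in W$. The second inclusion shows that $p_{-i}w=w$ for $i\gg0$. The first shows that, for each $f\in D$, $e_if=\ve(f)e_i$ for $i\gg0$, and then $p_i(f\t u)=e_i\t e_ifu$. Hence
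$$p_iw=e_i\t e_i\mu(w)=0\qquad(i\gg0).$$
It follows that $W=\bigoplus_{i\in\Z}W_i$ as a $B$-module, where $W_i:=(p_i-p_{i+1})W$ and $zW_i=W_{i+1}$. Thus
$$\Ext^d_B(W,V)=\prod_{i\in\Z}\Ext^d_B(W_i,V),$$
and $z$ maps each factor bijectively onto the next one. Given an element $(\eta_i)$ of the product, the equations $z\xi_{i-1}-\xi_i=\eta_i$ are solved recursively in both directions, starting from $\xi_0=0$. $\Box$

\medskip

A group $N$ is an {\em orientable Poincar\'e duality group} of dimension $n$ if there are natural isomorphisms $H^i(N,-)\simeq H_{n-i}(N,-)$ for all $i$. A finitely generated torsion-free nilpotent group of Hirsch length $n$ is such a group, being the fundamental group of a closed orientable aspherical $n$-manifold (see \cite[Chapter VIII]{Br}).

\begin{theorem}\label{bounds}
\begin{enumerate}
\item $\wdim\,\mS(M,A)\leq\wdim\,A+\hd_kG$.
\item If $G$ is countable then $\lgldim\,\mS(M,A)\leq\lgldim\,A+\cd_kG+1$.
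\item Let $G$ be countable, and let $M$ have an order unit $z$. Suppose that either $z$ is central, or $G$ contains an orientable Poincar\'e duality group of finite index. Then
$$\lgldim\,\mS(M,A)\leq\lgldim\,A+\cd_kG.$$
\end{enumerate}
\end{theorem}

{\it Proof}. By Lemma \ref{corner}.(2), we have to bound the dimensions over $R$ of the modules $U\in\CC$.

1. As $B$ is a directed union of rings $A^l$, we have $\wdim\,B\leq\wdim\,A$. Apply (\ref{ss}).

2. Apply (\ref{ss}) and Lemma \ref{key}.(1).

3. We may assume that $d=\lgldim\,A$ and $c=\cd_kG$ are finite. For any $R$-module $V$, (\ref{ss}) gives
$$\Ext_R^{c+d+1}(U,V)\simeq H^c(G,\CE),\qquad\CE:=\Ext_B^{d+1}(U,V).$$
We show that this group is zero, using that $H^c(G,-)$ is right exact on $k[G]$-modules.

If $z$ is central then $z-1$ is a surjective endomorphism of the $k[G]$-module $\CE$ (Lemma \ref{key}.(2)). So it induces a surjective endomorphism of $H^c(G,\CE)$. The induced map is also zero, because central elements act trivially on group cohomology. Hence $H^c(G,\CE)=0$.

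Now let $N$ be a subgroup of finite index which is an orientable Poincar\'e duality group of dimension $n$. Then $n\leq c$, since $H^n(N,k)\simeq k$. The module $\CE$ is an image of ${\rm Ind}_N^G\CE\simeq{\rm Coind}_N^G\CE$. By Shapiro's Lemma, $H^c(G,\CE)$ is therefore an image of $H^c(N,\CE)$. The last group is zero if $c>n$, and is $H_0(N,\CE)$ if $c=n$. Some positive power of $z$ lies in $N$, so $H_0(N,\CE)=0$ by Lemma \ref{key}.(2). $\Box$

\begin{theorem}\label{syz}
If $G$ is a finitely generated torsion-free nilpotent group of Hirsch length $n$ then
$$\lgldim\,\mS(M,A)=\lgldim\,A+n,\qquad\wdim\,\mS(M,A)=\wdim\,A+n.$$
\end{theorem}

{\it Proof}. Here $\cd_\Z G=\hd_\Z G=n$, so the inequalities $\leq$ follow from Theorem \ref{bounds} and Lemma \ref{unit}.(2). By Lemma \ref{corner}.(3), it remains to bound the dimensions of $A[G]$ from below. Let $G$ act trivially on $A$-modules $U$ and $V$. If $d=\lgldim\,A$ is finite then the spectral sequence for $A[G]$ gives
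$$\Ext_{A[G]}^{n+d}(U,V)\simeq H^n(G,\Ext_A^d(U,V))\simeq\Ext^d_A(U,V),$$
which is nonzero for suitable $U$ and $V$. If $d=\infty$, use $\pd_{A[G]}(U)\geq\pd_A(U)$. The same argument with $\Tor$ and $H_n$ deals with the weak dimension. $\Box$

\medskip

For uncountable monoids we need two theorems of Osofsky, in which $j\in\N$.

(O1) \cite{Os1} {\em If each left ideal of a ring is generated by at most $\aleph_j$ elements, then its left global dimension exceeds its weak dimension by at most $j+1$.}

(O2) \cite{Os2} {\em In a commutative ring, an ideal generated by an independent family of $\aleph_j$ idempotents $f_\alpha$ has projective dimension $j$.} Independence means that every finite product of factors $f_\alpha$ or $1-f_\alpha$ with distinct indices is nonzero.

\begin{theorem}\label{field}
For every Ore monoid, $\wdim\,\mS(M)=\wdim\,K[G]$. The equality
$$\lgldim\,\mS(M)=\lgldim\,K[G]$$
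holds in each of the following cases:
\begin{enumerate}
\item $M$ is commutative;
\item $G$ is finitely generated and virtually nilpotent;
\item $M$ is countable and has a central order unit; in particular, if $M$ is a Garside monoid.
\end{enumerate}
\end{theorem}

{\it Proof}. The inequalities $\geq$ are Lemma \ref{corner}.(3). Theorem \ref{bounds} with $k=A=K$ and Lemma \ref{unit}.(2) give the statement on the weak dimension and cases 2 and 3. In a Garside monoid, some power of the Garside element is central, and every element divides one of its powers \cite{DP}; this provides a central order unit.

In case 1 we may assume that $\cd_KG<\infty$. Then $G$ has finite torsion-free rank $n$, and the orders of its torsion elements are invertible in $K$. If $G$ is countable, use Lemma \ref{unit}.(1) and case 3.

Let $G$ be uncountable. Its torsion subgroup has countable index, so this subgroup and its socle have cardinality $|G|$. Hence, for each integer $j\geq1$ with $\aleph_j\leq|G|$, the group $G$ contains a subgroup $C\times\Z^n$, where $C$ is a direct sum of $\aleph_j$ groups $C_\alpha$ of prime order. The augmentation ideal of $K[C]$ is generated by the independent idempotents $1-|C_\alpha|^{-1}\sum_{g\in C_\alpha}g$. By (O2),
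$$\lgldim\,K[G]\geq\lgldim\,K[C\times\Z^n]=\lgldim\,K[C]+n\geq n+j+1.$$
The left side is finite, so $|G|=\aleph_j$ for some integer $j$. For this $j$ we have $\dim_K\mS(M)\leq\aleph_j$. Also, $\wdim\,\mS(M)=\hd_KG\leq n$, as this bound holds for the finitely generated subgroups of $G$. By (O1), $\lgldim\,\mS(M)\leq n+j+1\leq\lgldim\,K[G]$. $\Box$

\medskip

{\bf The equality fails for general Ore monoids}. In the next example, the monoid even has an order unit.

\begin{proposition}\label{counter}
Let $G$ be the free group on $a$ and $z$, let $\chi:G\ra\Z$ be given by $\chi(a)=0$ and $\chi(z)=1$, and let $M=\chi^{-1}(\N)$. Then $\lgldim\,K[G]=1$ and $\lgldim\,\mS(M)=2$.
\end{proposition}

{\it Proof}. The monoid $M$ is Ore with order unit $z$, and $\cd_KG=1$. So $\lgldim\,\mS(M)\leq2$ by Theorem \ref{bounds}.(2). Consider the exact sequence of $R$-modules $0\ra V\ra B\stackrel{\ve}{\ra}K\ra0$, where $K\in\CC$. The ideal $V$ contains the characteristic function of every fibre of $\chi$, so it annihilates no nonzero element of $B$. Hence the sequence does not split over $B$, and $\CE:=\Ext^1_B(K,V)\neq0$. The element $a$ fixes every set $gM$. So it acts trivially on $B$, $V$ and $K$, and therefore on $\CE$. By (\ref{ss}),
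$$\Ext^2_R(K,V)\simeq H^1(G,\CE)\simeq(\CE\oplus\CE)/\{((a-1)\xi,(z-1)\xi)\,|\,\xi\in\CE\}.$$
The first coordinate maps this group onto $\CE$, so it is nonzero. $\Box$

\medskip

{\it Remark}. In this example, $R$ is the algebra of an action of a free group on a second countable compact totally disconnected space, and $R$ is not hereditary. So the bound $2$ in \cite[Theorem C]{St} cannot be lowered to $1$, contrary to a conjecture made there.

\section{The ideals and the prime spectrum of $\mS(M)$ for an affine monoid $M$}

In this section, the ideals of $\mS(M)$ are described by means of ideals of Laurent polynomial algebras (Theorem \ref{ideals}). From now on $A=K$, the monoid $M$ is affine of rank $n$, $\mS:=\mS(M)=eRe$, and $D_K:=K\t D\subseteq B$.

A {\em face} of $M$ is a submonoid $F$ such that $m,m'\in M$ and $mm'\in F$ imply $m,m'\in F$. Put $G_F:=FF^{-1}$ and $L_F:=K[G_F]$, and let $\rk(F)$ be the rank of $G_F$. Note that $M\cap G_F=F$. The faces are the intersections of $M$ with the faces of the real cone that it spans (see \cite[Chapters 1 and 2]{BG}). They form a finite lattice, graded by $\rk$, with least element $M^*$. Fix a finite generating set of $M$. The generators that lie in $F$ generate $F$; let $z_F$ be their product.

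\begin{lemma}\label{faces}
\begin{enumerate}
\item The faces are constructible. Each constructible set is a finite disjoint union of translates of faces.
\item For $f\in D_K$, $g\in G$ and a face $F$, the sequence $f(gz_F^i)$, $i\in\N$, is eventually constant. Denote its final value by $\om_{g,F}(f)$, and put $\om_F:=\om_{1,F}$. Then $\om_{g,F}(e_{hF'})=1$ iff $F\subseteq F'$ and $g\in hF'F^{-1}$.
\item For $f\in D_K$, the function $fe_F-\om_F(f)e_F$ is a linear combination of functions $e_{hF'}$ with $F'\subsetneq F$.
\item Every character (nonzero algebra homomorphism) $D_K\ra K$ is one of the $\om_{g,F}$. Moreover, $\om_{g,F}=\om_{h,F}$ iff $g\in hG_F$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The set $M\setminus F$ is the union of the sets $mM$ over the generators $m\notin F$, so $F$ is constructible. A constructible set is a finite disjoint union of sets $Y\setminus Y'$, where $Y'\subseteq Y$ are $M$-stable subsets of a translate of $M$. Such subsets satisfy the a.c.c., since $K[M]$ is Noetherian. If $Y'\neq Y$, choose $g\in Y\setminus Y'$ for which the ideal $\{m\in M\,|\,mg\in Y'\}$ is as large as possible, and let $F$ be its complement in $M$. By maximality, the ideal does not change when $g$ is replaced by $mg$ with $m\in F$. So $F$ is a submonoid, and hence a face. Now $Y'\cup gM=Y'\sqcup gF$. Replace $Y'$ by this set and repeat; the process stops by the a.c.c.

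2. By statement 1 we may take $f=e_{hF'}$. If $gz_F^i\in hF'$ for two values of $i$, then a positive power of $z_F$ lies in $M\cap G_{F'}=F'$, so $F\subseteq F'$. If $F\subseteq F'$, the condition $gz_F^i\in hF'$ persists as $i$ grows. It holds for some $i$ iff $g\in hF'F^{-1}$, because each element of $F$ divides a power of $z_F$ in $F$.

3. We may take $f=e_Y$. Suppose that $\om_F(e_Y)=0$, and cut $Y\cap F$ into translates $hF'$. Then $h\in F$ and $F'\subseteq F$, while $F'\neq F$ by statement 2. If $\om_F(e_Y)=1$, apply this to $F\setminus Y$.

4. Given a character $\om$, take a minimal face $F$ such that $\om(e_{gF})=1$ for some $g$. Translating statement 3 by $g$ and applying $\om$, we get $\om=\om_{g,F}$. The last assertion follows from statements 1 and 2. $\Box$

\medskip

{\bf The components of an ideal}. Let $T:=\bigoplus_gD_Kg=ReR$. This ring has local units, so $I=TIT$ for each ideal $I$ of $T$, and $I$ is an ideal of $R$. Consequently, $I\mapsto eIe$ is a bijection from the ideals of $T$ to those of $\mS$ which respects inclusions and products. We identify the two sets. For a character $\om$ and $r=\sum f_gg\in T$, put $r(\om):=\sum\om(f_g)g\in K[G]$. Since $Ig=I$ for all $g\in G$, the set $I(\om):=\{r(\om)\,|\,r\in I\}$ is an ideal of $K[G]$. Define
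$$I_F:=I(\om_F)\cap L_F.$$

\begin{theorem}\label{ideals}
The map $I\mapsto(I_F)_F$ is an isomorphism from the poset of ideals of $\mS$ onto the poset of families $(\gb_F)_F$ of ideals $\gb_F\subseteq L_F$ such that
\begin{equation}\label{compat}
\gb_{F'}\subseteq\gb_FL_{F'}\quad\text{whenever }F\subseteq F'.
\end{equation}
Moreover, $(IJ)_F=I_FJ_F$ for all ideals $I$ and $J$.
\end{theorem}

{\it Proof}. The group $G$ acts on the characters by $h\om_{g,F}=\om_{hg,F}$. As $(hrh^{-1})(h\om)=r(\om)$, the ideal $I(\om)$ depends only on the orbit of $\om$. Let $\om=\om_{g,F}$, and grade $K[G]$ by $G/G_F$. For $r,s\in T$, direct multiplication gives
\begin{equation}\label{mult}
(rs)(\om)=\sum_{c\in G/G_F}r(\om)_c\;s(c^{-1}\om),
\end{equation}
where the subscript denotes the homogeneous component. An element $s\in D_K$ can take prescribed values at finitely many distinct characters. So (\ref{mult}) shows that $I(\om)$ is graded, that is, $I(\om_{g,F})=I_FK[G]$. It now also gives $(IJ)(\om)\subseteq I(\om)J(\om)$. If $r(\om)\in L_F$ then $(rs)(\om)=r(\om)s(\om)$, which yields the opposite inclusion. Hence $(IJ)_F=I_FJ_F$.

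Suppose that $r\in T$ and $r(\om)\in I(\om)$ for all $\om$. For each $\om$, choose $s\in I$ with $(r-s)(\om)=0$. Some idempotent $f\in D_K$ with $\om(f)=1$ annihilates all the coefficients of $r-s$, so $fr=fs\in I$. Thus the ideal $\{f\in D_K\,|\,fr\in I\}$ lies in the kernel of no character. As $D_K$ is spanned by idempotents, this ideal is $D_K$, and $r\in I$. Therefore, $J\subseteq I$ iff $J_F\subseteq I_F$ for all $F$.

Let $F\subseteq F'$. For each $f\in D_K$, we have $\om_{F'}(f)=(z_{F'}^i\om_F)(f)$ for large $i$. It is enough to check this on the generators $e_{hM}$, where it follows from Lemma \ref{faces}.(2). Hence $I(\om_{F'})\subseteq I(\om_F)$, which is (\ref{compat}).

Conversely, let $(\gb_F)$ satisfy (\ref{compat}). By (\ref{mult}), the set
$$I:=\{r\in T\,|\,r(\om_{g,F})\in\gb_FK[G]\text{ for all }g\text{ and }F\}$$
is an ideal, and $I_F\subseteq\gb_F$. Take $b\in\gb_{F'}$ and $r=e_{F'}b$. Then $r(\om_{g,F})$ is $0$ or $b$, and it is $0$ unless $F\subseteq F'$. So $r\in I$ by (\ref{compat}), and $b=r(\om_{F'})\in I_{F'}$. $\Box$

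\medskip

For a prime ideal $\gq$ of $L_F$, let $\gp(F,\gq)$ be the ideal whose component at $F'$ is $\gq L_{F'}$ if $F\subseteq F'$, and is $L_{F'}$ otherwise.

\begin{corollary}\label{spec}
\begin{enumerate}
\item The ideals of $\mS$ commute and satisfy the a.c.c.
\item The prime ideals of $\mS$ are the ideals $\gp(F,\gq)$, and $\gp(F,\gq)\subseteq\gp(F',\gq')$ iff $F\subseteq F'$ and $\gq\subseteq\gq'$. Each ideal has only finitely many minimal primes.
\item The algebra $\mS$ is catenary, $\hht\,\gp(F,\gq)=\rk(F)-\rk(M^*)+\hht(\gq)$, and the classical Krull dimension of $\mS$ is $2n-\rk(M^*)$.
\item The idempotent ideals of $\mS$ are in bijection with the antichains of faces of $M$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. There are finitely many algebras $L_F$, and they are commutative and Noetherian.

2. By (\ref{compat}), $I\subseteq\gp(F,\gq)$ iff $I_F\subseteq\gq$. This gives the criterion for inclusion and shows that $\gp(F,\gq)$ is prime. Each $I_F$ contains a finite (possibly empty) product of primes $\gq\supseteq I_F$. Multiplying the corresponding ideals $\gp(F,\gq)\supseteq I$ over all $F$, we get a product contained in $I$. So every prime over $I$ contains one of these finitely many factors. The remaining assertions follow.

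3. By statement 2, chains of primes have bounded length. We claim that $\rk(F)+\hht(\gq)$ increases by exactly $1$ along an inclusion $\gp(F,\gq)\subsetneq\gp(F',\gq')$ with no prime in between. If $F=F'$, this holds because $L_F$ is an affine domain. Let $F\neq F'$. The pairs $(F'',\gq'\cap L_{F''})$ with $F\subseteq F''\subseteq F'$, and the pairs $(F',\gq'')$ with $\gq L_{F'}\subseteq\gq''\subseteq\gq'$, lie between the given ones. Hence $\gq=\gq'\cap L_F$, $\rk(F')=\rk(F)+1$, and $\gq'$ is minimal over $\gq L_{F'}$. As $L_{F'}$ is free over $L_F$, we get $\hht(\gq')=\hht(\gq)$, proving the claim. It remains to note that the least prime is $\gp(M^*,0)$, and that the maximal primes are the $\gp(M,\gq)$ with $\gq$ maximal.

4. An ideal $I$ is idempotent iff each $I_F$ is $0$ or $L_F$. Then (\ref{compat}) says that the set of faces with $I_F=L_F$ is closed under taking subfaces. Such a set is determined by the antichain of its maximal members. $\Box$

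\section{Classification of projective $\mS(M)$-modules for an affine monoid $M$}

In this section, each projective $\mS$-module is decomposed into the {\em face modules} $\mS e_F$ (Theorem \ref{proj}), and we decide when two finite sums of them are isomorphic (Theorem \ref{scissors}). We use the following facts.

(P1) {\em All projective modules over a Laurent polynomial algebra over $K$ are free.} See \cite{Sw} for finitely generated modules and \cite{Bass} for the others.

(P2) \cite{Ka} {\em A projective module over any ring is a direct sum of countably generated modules.}

(P3) \cite{BHS} {\em The determinant is an isomorphism ${\rm K}_1(L_F)\simeq K^*\times G_F$.}

If $Y$ and $gY$ are constructible subsets of $M$, then right multiplication by $e_Yg^{-1}$ is an isomorphism $\mS e_Y\ra\mS e_{gY}$. So, by Lemma \ref{faces}.(1), each $\mS e_Y$ is a finite direct sum of face modules.

\medskip

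{\bf The filtration by faces}. List the faces as $F_1,\ldots,F_s$ in order of non-decreasing rank. Let $D_i$ be the $K$-span of the functions $e_{gF_j}$ with $g\in G$ and $j\leq i$. By Lemma \ref{faces}, $D_i$ is a $G$-stable ideal of $B$, and
\begin{equation}\label{vanish}
\om_{g,F_j}(D_i)=0\quad\text{for }j>i.
\end{equation}
Put $\L_i:=\mS/e(\bigoplus_gD_ig)e$, so that $\L_0=\mS$ and $\L_s=0$. A $\L_i$-module is called {\em standard} if it is isomorphic to a finite direct sum of modules $\L_ie_{F_j}$.

Both theorems are proved by descending induction on $i$. For the step from $i$ to $i-1$ we write
$$\L:=\L_{i-1},\qquad J:=\ker(\L\ra\L_i),\qquad F:=F_i,\qquad E:=\L e_F,$$
and a bar denotes reduction modulo $J$. Note that $JE=E$.

\begin{lemma}\label{layer}
\begin{enumerate}
\item $e_F\L e_F\simeq L_F$. If $Y\subseteq M$ is constructible and $e_F\L e_Y\neq0$, then $Y$ contains a translate of $F$.
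\item If $Y\subseteq M$ and $e_Y\in D_i$, then $\L e_Y\simeq E^c$ for some $c\in\N$. There is an increasing sequence of such sets $Y_l$ for which $J=\bigcup_lq_l\L q_l$, where $q_l:=e_{Y_l}$.
\item If $P$ is a projective $\L$-module, then each finite subset of $JP$ lies in a direct summand of $P$ isomorphic to some $E^c$.
\item If $P$ is a projective $\L$-module and $P\oplus E\simeq Q\oplus E$, then $P\simeq Q$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. By Lemma \ref{faces}.(3), $e_F(fg)e_Y\equiv\om_F(fe_{gY})e_Fg$ modulo $D_{i-1}g$. Also, $e_F\notin D_{i-1}$ by (\ref{vanish}). Since $\om_F(e_{gF})=1$ iff $g\in G_F$, the classes of $e_Fg$, $g\in G_F$, form a basis of $e_F\L e_F$ and multiply as in $G_F$. If $\om_F(e_{gY})\neq0$ for some $g$, then $Y$ contains a translate of a face $F'\supseteq F$, by Lemma \ref{faces}.(1,2).

2. By (\ref{vanish}), a decomposition of $Y$ into translates of faces involves only faces $F_j$ with $j\leq i$, and $\L e_{F_j}=0$ for $j<i$. For the second assertion, enumerate the sets $M\cap gF_j$ with $g\in G$ and $j\leq i$, and let $Y_l$ be the union of the first $l$ of them.

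3. By statement 2, $J=\bigoplus_{l\geq0}\L(q_{l+1}-q_l)$, where $q_0=0$, is a direct sum of copies of $E$. Let $P$ be a direct summand of a free module $\L^{(\kappa)}$, with projection $\pi$. Then $JP$ is a direct summand of $J^{(\kappa)}$. The functor $\Hom_\L(E,-)$ identifies direct summands of sums of copies of $E$ with projective $L_F$-modules. By (P1), $JP$ is a direct sum of copies of $E$.

So the given finite set lies in a direct summand $N\simeq E^c$ of $JP$. As $N$ is finitely generated, $N\subseteq(\L q_l)^{(\kappa)}$ for some $l$. The homomorphism $P\ra JP$, $v\mapsto\pi(vq_l)$, is the identity on $N$. Composing it with the projection $JP\ra N$, we get a retraction of $P$ onto $N$.

4. There is a direct summand $E'\simeq E$ of $P\oplus E$ with factor module isomorphic to $Q$. It lies in $JP\oplus E$. By statement 3, $P=P_1\oplus N$ with $N\simeq E^c$ and $E'\subseteq N\oplus E$. Then $E'$ is a direct summand of $N\oplus E$. By (P1) and a comparison of ranks, $(N\oplus E)/E'\simeq E^c$. Hence $Q\simeq P_1\oplus E^c\simeq P$. $\Box$

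\begin{theorem}\label{proj}
Every projective $\mS$-module is a direct sum of face modules. Consequently, every $\mS$-module has a resolution of length at most $n$ by direct sums of face modules.
\end{theorem}

{\it Proof}. {\it Claim. Each finite subset $\Sigma$ of a projective $\L_i$-module lies in a standard direct summand.}

The Claim is trivial for $i=s$. Assume it for $i$, and let $P$ be a projective module over $\L=\L_{i-1}$. The set $\overline\Sigma$ lies in a direct summand of $\overline P$ isomorphic to $\overline Q$, where $Q$ is a finite direct sum of modules $\L e_{F_j}$ with $j>i$. Lift the inclusion and the projection to maps $\alpha:Q\ra P$ and $\beta:P\ra Q$. The module $(1-\beta\alpha)Q$ is finitely generated and lies in $JQ$. By Lemma \ref{layer}.(3),
$$Q=Q_1\oplus N,\qquad(1-\beta\alpha)Q\subseteq N\simeq E^c.$$
If $\pi_1$ is the projection onto $Q_1$, then $\pi_1\beta\alpha$ is the identity on $Q_1$. So $P=\alpha(Q_1)\oplus P_1$ and $\alpha(Q_1)\simeq Q_1$. Since $\overline{Q_1}=\overline Q$, the $P_1$-components of the elements of $\Sigma$ lie in $JP_1$. By Lemma \ref{layer}.(3) again, $\Sigma$ lies in a direct summand of $P$ isomorphic to $Q_1\oplus E^{c'}$.

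It remains to show that $Q_1$ is standard, and we may assume that $c>0$. Then $e_FQ\neq0$. By Lemma \ref{layer}.(1), one of the summands $\L e_{F'}$ of $Q$ has $F\subsetneq F'$. Take $m\in F'\setminus F$. The sets $F,mF,\ldots,m^{c-1}F$ are disjoint subsets of $F'$, and the rest of $F'$ is constructible. Hence $Q\simeq Q'\oplus E^c$ with $Q'$ standard. By Lemma \ref{layer}.(4), $Q_1\simeq Q'$. This proves the Claim.

By (P2), it suffices to decompose a projective $\mS$-module $P$ with generators $v_1,v_2,\ldots$. Applying the Claim for $i=0$ to successive complements, we get $P=Q_1\oplus\cdots\oplus Q_l\oplus P_l$, where each $Q_j$ is standard and $v_1,\ldots,v_l\in Q_1\oplus\cdots\oplus Q_l$. Then $P=\bigoplus_lQ_l$. The second assertion now follows from Theorem \ref{syz}. $\Box$

\medskip

{\it Definition}. Two finite sequences ${\bf Y}$ and ${\bf Z}$ of constructible subsets of $M$ are {\em equidecomposable} if their members can be cut into finitely many constructible pieces, and the pieces of ${\bf Y}$ can be matched bijectively with those of ${\bf Z}$, so that matched pieces are translates of each other.

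\begin{theorem}\label{scissors}
The modules $\bigoplus_{Y\in{\bf Y}}\mS e_Y$ and $\bigoplus_{Z\in{\bf Z}}\mS e_Z$ are isomorphic iff ${\bf Y}$ and ${\bf Z}$ are equidecomposable.
\end{theorem}

{\it Proof}. Suppose that ${\bf Y}$ and ${\bf Z}$ become equidecomposable after sets with characteristic functions in $D_i$ are removed from their members. A matching, with a choice of a translation and a nonzero scalar for each piece, then defines an isomorphism $\bigoplus\L_ie_Y\ra\bigoplus\L_ie_Z$. Call such isomorphisms {\em monomial}. Passing to common refinements shows that they are closed under composition. Since $D_0=0$, the theorem follows from the case $i=0$ of the next claim.

{\it Claim. For each isomorphism $\varphi:P=\bigoplus\L_ie_Y\ra Q=\bigoplus\L_ie_Z$ there is a monomial isomorphism $\tau:P\ra Q$ such that $\tau^{-1}\varphi$ has trivial class in ${\rm K}_1(\End\,P)$.}

We regard this group as ${\rm K}_1$ of the category of direct summands of finite powers of $P$. The Claim is trivial for $i=s$. Assume it for $i$, and let $\varphi:P\ra Q$ be given over $\L=\L_{i-1}$. There are a monomial isomorphism $\overline\tau:\overline P\ra\overline Q$ and $r\geq1$ such that $\overline\tau^{-1}\overline\varphi\oplus1$ is a product of elementary automorphisms of $\overline P^r$. As $P$ is projective, it lifts to a product $\eta$ of elementary automorphisms of $P^r$.

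The data defining $\overline\tau$ give decompositions $P=P'\oplus E^a$ and $Q=Q'\oplus E^b$, where $a$ and $b$ count the translates of $F$ in the removed sets. They also give a monomial isomorphism $\tau':P'\ra Q'$ lifting $\overline\tau$. Identify $Q'$ with $P'$ by $\tau'$, and put $H:=P'\oplus P^{r-1}$. Then the isomorphism
$$\psi:=(\varphi\oplus1)\eta^{-1}:H\oplus E^a\ra H\oplus E^b$$
differs from $1_H\oplus0$ by a matrix with entries in $J$. By Lemma \ref{layer}.(2), these entries lie in $q\L q$ for some $q=q_l$. Split each summand $\L e_Y$ of $H$ as $\L e_Y(1-q)\oplus\L e_Yq$. This gives $H=H_1\oplus H_2$ with $H_2\simeq E^c$, and
$$\psi=1_{H_1}\oplus\psi_2,\qquad\psi_2:E^{c+a}\stackrel{\sim}{\ra}E^{c+b}.$$
Since $\End\,E\simeq L_F$ is commutative, $a=b$. So $\tau:=\tau'\oplus1_{E^a}$ is a monomial isomorphism $P\ra Q$, and $\tau^{-1}\varphi$ has the same class as $\psi_2$.

If $c+a=0$, we are done. Otherwise $e_FP\neq0$, so some member of ${\bf Y}$ contains a translate of $F$. By (P3), $\psi_2$ has the class of an automorphism $\lambda g$ of $E$, where $\lambda\in K^*$ and $g\in G_F$. This automorphism is monomial: it matches $F\cap gF$ with $F\cap g^{-1}F$, and the complements of these sets in $F$ have characteristic functions in $D_{i-1}$, by Lemma \ref{faces}.(3). Extend it by the identity to a monomial automorphism $\sigma$ of $P$. Then $\tau\sigma$ is the required isomorphism. $\Box$

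\medskip

{\bf The projective $\mS_n$-modules}. Let $M=\N^n$, with free generators $x_1,\ldots,x_n$ and their left inverses $y_1,\ldots,y_n$. The faces are the submonoids $F_\CN$ generated by $\{x_i\}_{i\in\CN}$, where $\CN\subseteq\{1,\ldots,n\}$. The face modules are
$$E_\CN:=\mS_n\prod_{i\notin\CN}(1-x_iy_i).$$
Call a family of cardinals $(\kappa_\CN)$ {\em reduced} if the following holds: whenever $\CN\subsetneq\CN'$ and both $\kappa_\CN$ and $\kappa_{\CN'}$ are nonzero, $\kappa_\CN$ is infinite and $\kappa_\CN>\kappa_{\CN'}$.

\begin{corollary}\label{Sn}
\begin{enumerate}
\item Each projective $\mS_n$-module is isomorphic to $\bigoplus_\CN E_\CN^{(\kappa_\CN)}$ for a unique reduced family $(\kappa_\CN)$.
\item The finitely generated projective $\mS_n$-modules are classified by the antichains of subsets of $\{1,\ldots,n\}$ with a positive integer attached to each member.
\item A finitely generated projective $\mS_n$-module is free if it is nonzero modulo the ideal generated by $1-x_1y_1,\ldots,1-x_ny_n$.
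\end{enumerate}
\end{corollary}

{\it Proof}. 1. For $i\in\CN'$ we have $F_{\CN'}=x_iF_{\CN'}\sqcup F_{\CN'\setminus\{i\}}$. By iteration, $E_{\CN'}\oplus E_\CN\simeq E_{\CN'}$ for all $\CN\subsetneq\CN'$. Decompose a projective module $P$ by Theorem \ref{proj}. If a pair $\CN\subsetneq\CN'$ violates the condition, then $E_{\CN'}^{(\kappa_{\CN'})}$ absorbs $E_\CN^{(\kappa_\CN)}$, and we may replace $\kappa_\CN$ by $0$. After finitely many steps the family is reduced.

To prove uniqueness, let $\gp_\CN$ be the ideal generated by the elements $1-x_iy_i$, $i\in\CN$. Then $\mS_n/\gp_\CN\simeq L_{F_\CN}\t_K\mS_{n-|\CN|}$. So $E_{\CN'}\neq\gp_\CN E_{\CN'}$ iff $\CN\subseteq\CN'$, and $P/\gp_\CN P$ is a direct sum of $\mu_\CN:=\sum_{\CN'\supseteq\CN}\kappa_{\CN'}$ nonzero cyclic modules. Thus $P$ determines whether $\mu_\CN$ is zero, whether it is finite, and its value when it is infinite.

If $\mu_{\CN'}=0$ for all $\CN'\supsetneq\CN$, then $\kappa_\CN$ is the rank of the free $L_{F_\CN}$-module $\Hom(E_\CN,P/\gp_\CN P)$. Otherwise, as the family is reduced, $\kappa_\CN=\mu_\CN$ when $\mu_\CN$ is infinite and exceeds every $\mu_{\CN'}$ with $\CN'\supsetneq\CN$, and $\kappa_\CN=0$ in the remaining cases. So $P$ determines the family.

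2. A family of finite cardinals is reduced iff its support is an antichain.

3. The hypothesis says that the antichain contains the set $\{1,\ldots,n\}$. Then it has no other member, and $E_{\{1,\ldots,n\}}=\mS_n$. $\Box$

\end{document}
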